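\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\Dbar}{\overline{\mathcal D}}
\newcommand{\Qbar}{\overline{\mathcal Q}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Td}{{\mathbb T^d}}
\newcommand{\dd}{\mathrm d}
\newcommand{\grad}{\nabla_{\!x}}
\newcommand{\dive}{\nabla_{\!x}\cdot}
\newcommand{\init}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Global Existence for Weakly Nonlinear-Dissipative Approximations]
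      {A Short Proof of Global Existence for Weakly
       Nonlinear-Dissipative Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small perturbations of a constant state of a weakly dissipative
hyperbolic-parabolic system are formally governed by an averaged
quadratic equation. Jiang and Levermore proved that this equation has
global Leray-type weak solutions if the system has a strictly convex
entropy and the averaged diffusion is strictly dissipative. We give a
short proof of their theorem. The cancellation in the quadratic term is
read off from the entropy of a small linear wave, and the Galerkin limit
is taken one Fourier coefficient at a time. The proof covers all square
integrable data in every dimension. It needs two derivatives of the
entropy rather than three.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_o$ be a constant state of a hyperbolic-parabolic system
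\begin{equation}
  \label{system}
  \partial_t U + \dive F(U) = \dive \big[ D(U) \cdot \grad U \big]
\end{equation}
posed on the torus $\Td=\bR^d/(2\pi\bZ)^d$. If the diffusion is weak,
small perturbations $W$ of $U_o$ are formally described by the
\emph{weakly nonlinear-dissipative approximation}
\begin{equation}
  \label{wnd}
  \partial_t W + \cA W + \Qbar(W,W) = \Dbar W \,.
\end{equation}
It is built from the operators
\[
  \cA = F_U(U_o) \cdot \grad \,, \qquad
  \cQ(W,W) = \tfrac12 \dive F_{UU}(U_o)(W,W) \,, \qquad
  \cD = D(U_o) : \grad^2
\]
by averaging along the linear flow. Writing
$\langle f\rangle=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf(\tau)\,\dd\tau$
for the mean in $\tau$, one sets
\begin{equation}
  \label{averages}
  \Qbar(W,W)
  = \big\langle e^{\tau\cA} \cQ(e^{-\tau\cA}W, e^{-\tau\cA}W) \big\rangle \,,
  \qquad
  \Dbar W = \big\langle e^{\tau\cA} \cD e^{-\tau\cA} W \big\rangle \,.
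\end{equation}
Averaged equations of this kind occur in the theory of fast singular
limits \cite{Schochet}, notably in the periodic low Mach number limit
\cite{Danchin, Masmoudi}.

The main theorem of Jiang and Levermore \cite[Theorem 6.1]{JL} asserts
that \eqref{wnd} has global weak solutions if \eqref{system} has a
strictly convex entropy $H$ and $\Dbar$ is strictly dissipative. Theirs
is the only earlier proof that we know. It has three parts. First,
$\Qbar$ is bounded by means of Sobolev product estimates. Second, the
flux is written in terms of Godunov's dual potentials \cite{Godunov},
and a computation with the third derivatives of the flux potential and
of $H$ yields a trilinear cyclic identity for $\Qbar$. Third, Galerkin
approximations are shown to be compact, first weakly and then strongly,
in spaces of functions of $x$ and $t$.

Our main simplification is in the second part. Existence requires only
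that $\Qbar(Y,Y)$ be orthogonal to $Y$ when $Y$ is a trigonometric
polynomial, and there is a direct reason for this. If it failed, the
total entropy of the linear wave $U_o+\eps e^{-\tau\cA}Y$ would drift at
a mean rate of order $\eps^3$. That is impossible, because the wave is
bounded. This argument uses no dual variables and no third derivatives,
so it also removes the assumption $H\in C^3$ made in
\cite[Section 4.3]{JL}. The other two parts reduce to the
Cauchy-Schwarz inequality for a single Fourier coefficient of $\Qbar$
and the Arzel\`a-Ascoli theorem for functions of $t$ alone.

Several of the ideas are old. That the quadratic part of an invariant is
conserved by resonant interactions is a familiar principle in wave
theory; see for example \cite{Ripa, VV, Evnin}. The vanishing of the
mean of a time derivative is also what concludes the proof of the cyclic
identity in \cite{JL}. Our limiting argument is Hopf's version
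\cite{Hopf} of the Leray construction \cite{Leray}, with the
high-frequency estimate applied directly to the nonlinear term.

Section 2 states the hypotheses on \eqref{system}. Section 3 computes
the averaged operators and proves the cancellation identity. Section 4
states and proves the existence theorem. Section 5, which is not needed
for that proof, shows how to check strict dissipativity. No result of
\cite{JL} is used.

\section{Systems with Entropy}

\subsection{Hypotheses and Normalization}

Let $\cU\subset\bR^N$ be a convex open set containing $U_o$. The flux
$F=(F_a)_{a=1}^d$ has components in $C^2(\cU;\bR^N)$, and the diffusion
tensor $D=(D_{ab})_{a,b=1}^d$ has components in
$C^1(\cU;\bR^{N\times N})$. We call $H\in C^2(\cU)$ a \emph{strictly
convex entropy} if, throughout $\cU$ and for all $\xi\in\bR^d$,
\begin{equation}
  \label{entropy}
\begin{aligned}
  &\text{(i)}   && H_{UU} \ \text{is positive definite}, \\
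  &\text{(ii)}  && H_{UU}\, F_U\cdot\xi \ \text{is symmetric}, \\
  &\text{(iii)} && H_{UU}\, D:\xi^{\otimes2} \
                   \text{is symmetric and nonnegative}.
\end{aligned}
\end{equation}
Every entropy in the sense of \cite[Section 2.1]{JL} has these
properties. We give $\dd x$ total mass one and equip
$\bH=L^2(\Td;\bR^N)$ with the inner product
\[
  (V \,|\, W) = \int_\Td V^T H_{UU}(U_o)\, W \,\dd x
\]
and its norm $\|\cdot\|$. The same bracket denotes the associated
duality pairings. We set $\bV=H^1(\Td;\bR^N)$.

A substitution $U=U_o+RU'$, with $R$ invertible, replaces $F$ and $D$ by
$R^{-1}F$ and $R^{-1}DR$. It preserves \eqref{entropy} and transforms
\eqref{wnd} by $W=RW'$, which is an isometry between the corresponding
spaces $\bH$. (The approximations in general dependent variables in
\cite[Section 3]{JL} are, by their defining formulas, such transforms of
\eqref{wnd}.) We choose $R=H_{UU}(U_o)^{-1/2}$ and subtract a linear
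function from $H$. We may therefore assume that
\begin{equation}
  \label{normal}
  U_o = 0 \,, \qquad H_U(0) = 0 \,, \qquad H_{UU}(0) = I \,.
\end{equation}

\subsection{Entropy Balance}

We recall the entropy flux \cite{FL}. By (ii), each of the $C^1$ fields
$H_U\,\partial_UF_a$ has a symmetric Jacobian, so it is the gradient of
a function $J_a$ on the convex set $\cU$. The chain rule gives
$H_U(U)\,\dive F(U)=\dive J(U)$, and this integrates to zero. Hence
every $C^1$ function $U:\Td\times\bR\to\cU$, whether or not it solves an
equation, satisfies
\begin{equation}
  \label{balance}
  \frac{\dd}{\dd\tau} \int_\Td H(U) \,\dd x
  = \int_\Td H_U(U) \big[ \partial_\tau U + \dive F(U) \big] \,\dd x \,.
\end{equation}

\section{Averaged Operators}

\subsection{Fourier Formulas and Bounds}

We write $W=\sum_{k\in\bZ^d}w_k e^{ik\cdot x}$, and we let $C$ denote
constants that depend only on the normalized system. By \eqref{entropy}
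and \eqref{normal}, the matrices
\[
  A(k) = F_U(0)\cdot k \,, \qquad B(k) = D(0):k^{\otimes2}
\]
are real and symmetric, and $B(k)\ge0$. The operator $e^{-\tau\cA}$
multiplies $w_k$ by the unitary matrix $e^{-i\tau A(k)}$, so it is an
isometry of both $\bH$ and $\bV$. The entries of these matrices are
finite linear combinations of functions $e^{i\omega\tau}$ with $\omega$
real. Therefore the means
\begin{align*}
  \Bbar(k)
  &= \big\langle e^{i\tau A(k)} B(k)\, e^{-i\tau A(k)} \big\rangle \,, \\
  q_{kl}(y,z)
  &= \tfrac i2 \big\langle e^{i\tau A(k)} \, k\cdot F_{UU}(0)
       \big( e^{-i\tau A(l)} y ,\, e^{-i\tau A(k-l)} z \big) \big\rangle
\end{align*}
exist for $k,l\in\bZ^d$ and $y,z\in\bC^N$. The matrix $\Bbar(k)$ is
Hermitian, the map $q_{kl}$ is bilinear, and unitarity gives
\begin{equation}
  \label{bounds}
  0 \le \Bbar(k) \le C |k|^2 I \,, \qquad
  |q_{kl}(y,z)| \le C |k|\,|y|\,|z| \,.
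\end{equation}
The same bounds hold before averaging, uniformly in $\tau$. Since
$\sum_l|w_l|\,|w_{k-l}|\le\|W\|^2$, the convolution series for a Fourier
coefficient of the quadratic term can be averaged term by term. Thus for
every $W\in\bH$ the means \eqref{averages} exist as real distributions,
with Fourier coefficients
\begin{equation}
  \label{coefficients}
  (\Dbar W)_k = -\Bbar(k)\, w_k \,, \qquad
  \Qbar(W,W)_k = \sum_{l\in\bZ^d} q_{kl}(w_l,w_{k-l}) \,.
\end{equation}
The last series is bounded by $C|k|\,\|W\|^2$.

\subsection{Cancellation Identity}

We now apply the entropy balance to a small linear wave.

\begin{Lem}
\label{cancel}
Every real trigonometric polynomial $Y$ satisfies
$\big(Y\,|\,\Qbar(Y,Y)\big)=0$.
\end{Lem}

\noindent{\bf Proof.}
Let $Z=e^{-\tau\cA}Y$. It has finitely many Fourier coefficients, each
of constant length, so $Z$ and $\grad Z$ are bounded on $\Td\times\bR$.
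For small $\eps>0$ the values of $U=\eps Z$ therefore lie in a compact
subset of $\cU$. By \eqref{normal} and the equation
$\partial_\tau Z=-F_U(0)\cdot\grad Z$,
\begin{align*}
  H_U(U) &= \eps Z^T + o(\eps) \,, \\
  \partial_\tau U + \dive F(U)
  &= \eps \big[ F_U(\eps Z) - F_U(0) \big] \cdot \grad Z
   = \eps^2 \cQ(Z,Z) + o(\eps^2) \,,
\end{align*}
uniformly on $\Td\times\bR$ as $\eps\to0$. Hence \eqref{balance} becomes
\[
  \frac{\dd}{\dd\tau} \int_\Td H(\eps Z) \,\dd x
  = \eps^3 \big( Z \,|\, \cQ(Z,Z) \big) + o(\eps^3)
  = \eps^3 \big( Y \,|\, e^{\tau\cA} \cQ(Z,Z) \big) + o(\eps^3) \,,
\]
uniformly in $\tau\in\bR$. Take the mean in $\tau$ with $\eps$ fixed.
The left side is the derivative of a bounded function, so we obtain
$0=\eps^3\big(Y\,|\,\Qbar(Y,Y)\big)+o(\eps^3)$. Divide by $\eps^3$ and
let $\eps\to0$. \qed

\section{Global Weak Solutions}

\subsection{Weak Formulation}

A \emph{weak solution} of \eqref{wnd} with data $W^\init$ is a weakly
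continuous function $W:[0,\infty)\to\bH$ that belongs to
$L^2_\loc([0,\infty);\bV)$, has $W(0)=W^\init$, and satisfies
\begin{equation}
  \label{weak}
  \big( V \,|\, W(t_2) - W(t_1) \big)
  + \int_{t_1}^{t_2} \big( V \,|\, \cA W + \Qbar(W,W) - \Dbar W \big) \,\dd t
  = 0
\end{equation}
for all $V\in\bV$ and $0\le t_1\le t_2$. Up to integration by parts,
this is \cite[(6.2)]{JL}.

For $W$ with this regularity, it suffices to verify that for all
$k\in\bZ^d$ and $t\ge0$,
\begin{equation}
  \label{modes}
  w_k(t) = w_k^\init
  - \int_0^t \Big[ \big( iA(k) + \Bbar(k) \big) w_k
                   + \sum_{l\in\bZ^d} q_{kl}(w_l,w_{k-l}) \Big] \,\dd s \,.
\end{equation}
Indeed, by \eqref{coefficients} these equations give the identity of
distributions
\[
  W(t_2) - W(t_1) + \int_{t_1}^{t_2} (\cA - \Dbar) W \,\dd t
  = - \int_{t_1}^{t_2} \Qbar(W,W) \,\dd t \,.
\]
The left side lies in the dual space $\bV'$ by \eqref{bounds}. Hence so
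does the right side, and we may pair the identity with any $V\in\bV$.

\smallskip
\noindent{\bf Remark.}
If $d\le4$, the embedding $\bV\subset L^4$ gives
$\|\cQ(W,W)\|_{\bV'}\le C\|W\|_\bV^2$. Averaging preserves this bound,
so the pairing commutes with the time integral and \eqref{weak}
converges absolutely. If $d\ge5$ then, as for the incompressible
Navier-Stokes system, the nonlinear term need not map $\bV$ into $\bV'$.
For general $V\in\bV$ we then read that term of \eqref{weak} with the
time integral taken before the pairing. By \eqref{bounds}, the order is
immaterial in every dimension when $\sum_k|k|\,|v_k|<\infty$, and in
particular when $V$ is smooth.

\subsection{Existence Theorem}

We can now state the theorem of Jiang and Levermore, for data in $\bH$
and an entropy of class $C^2$.

\begin{Thm}
\label{main}
Assume that \eqref{system} has a strictly convex entropy, and that
$\Dbar$ is strictly dissipative: for some $\delta>0$,
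\begin{equation}
  \label{strict}
  -\big( V \,|\, \Dbar V \big) \ge \delta \, \|\grad V\|^2
  \qquad \text{for all } V\in C^2(\Td;\bR^N) \,.
\end{equation}
Then for each $W^\init\in\bH$, equation \eqref{wnd} has a weak solution
$W$ with data $W^\init$ that obeys the entropy inequality
\begin{equation}
  \label{inequality}
  \tfrac12 \|W(t)\|^2 - \int_0^t \big( W \,|\, \Dbar W \big) \,\dd s
  \le \tfrac12 \|W^\init\|^2
  \qquad \text{for all } t\ge0 \,.
\end{equation}
\end{Thm}

\noindent{\bf Proof.}
Set $M=\|W^\init\|$. We truncate \eqref{modes}, extract a limit of each
coefficient, and pass to the limit in each equation.

\subsubsection{Step 1: Truncation}

Let $\cP_n$ be the orthogonal projection onto the real trigonometric
polynomials with frequencies $|k|\le n$. The operators $\cA$ and $\Dbar$
preserve this finite-dimensional space. In it we solve the quadratic
ordinary differential equation
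\[
  \partial_t W^n + \cA W^n + \cP_n \Qbar(W^n,W^n) = \Dbar W^n \,,
  \qquad W^n(0) = \cP_n W^\init \,.
\]
Take the inner product with $W^n$. The skew-symmetry of $\cA$ and Lemma
\ref{cancel} give
\begin{equation}
  \label{energy}
  \tfrac12 \sum_k |w^n_k(t)|^2
  + \int_0^t \sum_k (w^n_k)^* \Bbar(k)\, w^n_k \,\dd s
  = \tfrac12 \|\cP_n W^\init\|^2 \le \tfrac12 M^2 \,.
\end{equation}
All terms on the left are nonnegative. Thus $W^n$ exists for all
$t\ge0$ and, by \eqref{strict},
\begin{equation}
  \label{apriori}
  \sup_{t\ge0} \|W^n(t)\| \le M \,, \qquad
  \int_0^\infty \|\grad W^n\|^2 \,\dd s \le \frac{M^2}{2\delta} \,.
\end{equation}

\subsubsection{Step 2: Convergence of the Coefficients}

Fix $k$. For $n\ge|k|$ the coefficients of $W^n$ satisfy the $k$th
equation of \eqref{modes}. Hence
\[
  |w^n_k| \le M \,, \qquad
  |\partial_t w^n_k| \le C |k|^2 M + C |k| M^2 \,.
\]
By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a
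subsequence along which every $w^n_k$ converges, locally uniformly on
$[0,\infty)$, to a continuous function $w_k$. Set
$W=\sum_kw_ke^{ik\cdot x}$. It is real and $W(0)=W^\init$. Fatou's lemma
shows that $W$ obeys the bounds \eqref{apriori}, and it turns
\eqref{energy} into \eqref{inequality} for every $t$. In particular
$W\in L^2_\loc([0,\infty);\bV)$. Since $W$ is bounded in $\bH$ and has
continuous Fourier coefficients, it is weakly continuous in $\bH$.

\subsubsection{Step 3: Convergence of the Equations}

Fix $k$ and $t$. By Step 2, the linear terms of \eqref{modes} pass to
the limit, and so does the finite part $|l|\le L$ of the sum for each
$L>0$. For the rest of the sum, \eqref{bounds}, the Cauchy-Schwarz
inequality, and \eqref{apriori} give
\[
  \int_0^t \sum_{|l|>L} \big| q_{kl}(w^n_l,w^n_{k-l}) \big| \,\dd s
  \le \frac{C|k|}{L} \int_0^t \|\grad W^n\| \, \|W^n\| \,\dd s
  \le \frac{C|k|M^2}{L} \sqrt{\frac{t}{2\delta}} \,.
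\]
The same bound holds for $W$. Letting $n\to\infty$ and then
$L\to\infty$, we find that $W$ satisfies \eqref{modes}. It is therefore
a weak solution. \qed

\section{Checking Strict Dissipativity}

The formula for $\Bbar(k)$ also gives a quick test for \eqref{strict}.
If $E_\lambda$ are the orthogonal eigenprojections of $A(k)$, then
$\Bbar(k)=\sum_\lambda E_\lambda B(k)E_\lambda$. By homogeneity it
follows that $\Bbar(k)\ge\delta|k|^2I$ with
\[
  \delta = \min \big\{ v^* B(\xi)\, v \,:\, \xi\in\bR^d,\ v\in\bC^N,\
           |\xi|=|v|=1,\ v \text{ an eigenvector of } A(\xi) \big\} \,.
\]
The minimum is taken over a compact set. So \eqref{strict} holds
whenever, for each unit vector $\xi$, the null space of $B(\xi)$
contains no eigenvector of $A(\xi)$. This is the coupling condition of
Shizuta and Kawashima \cite{SK}, imposed in all real directions.

In the normalization \eqref{normal}, the criterion of
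\cite[Theorem 5.1]{JL} asks for $\alpha,\beta>0$ such that
$B(\xi)+\alpha^{-2}A(\xi)B(\xi)A(\xi)\ge\beta I$ for all unit $\xi$. On
a unit eigenvector with eigenvalue $\lambda$ it reads
$(1+\lambda^2/\alpha^2)\,v^*B(\xi)v\ge\beta$. It therefore implies the
coupling condition, and Theorem \ref{main} applies.

\end{document}
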